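\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm, mathabx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\dalg}{{\cal D}_{\mathrm{alg}}(k)}
\newcommand{\dc}{{\cal D}_c(k)}
\newcommand{\dherm}{{\cal D}_h(k)}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\stepcounter{section}\vspace{10pt}
  \begin{center}{\bf\large \thesection. #1}\end{center}}

\begin{document}

\begin{center}
{\bf\Large Sharp positivity for multi-variable}

\vspace{6pt}

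{\bf\Large subordination distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nica proved that the set $\dc$ of joint distributions of bounded
selfadjoint $k$-tuples is closed under the subordination operation
$\boxright$. We show that this is the case $t=0$ of a quantitative
theorem, where $t$ compares the spread of $\nu$ to the size of $\mu$:
the power $(\mu\boxright\nu)^{\boxplus p}$ is in $\dc$ for every
positive $p\geq 1-(t-2\sqrt t\,)_+$. In particular $\mu\boxright\nu$ is
$\boxplus$-infinitely divisible when $t\geq 3+2\sqrt2$. For $k\geq3$
this range of $p$ is optimal for every $t$.

We also determine all the functionals $\mu$, positive or not, for which
some $\nu\in\dc$ gives $\mu\boxright\nu\in\dc$. It follows that every
distribution in $\dc$ is a $\boxplus$-summand of a semicircular system,
and that all large $\boxplus$-powers of a tracial distribution with
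invertible covariance generate the von Neumann algebra
$L({\mathbb F}_k)$.
\end{abstract}

\heading{Introduction and statements of results}

\noindent
For probability measures $\mu,\nu$ on the line, the Cauchy transform
$G_{\mu\boxplus\nu}$ factors as $G_\nu\circ\omega$, with $\omega$ an
analytic self-map of the upper half-plane (\cite{V93}, \cite{B98}).
Lenczewski \cite{L07} studied the probability measure
$\mu\boxright\nu$ whose Cauchy transform is $1/\omega$. Nica \cite{N09}
extended $\boxright$ to the set $\dalg$ of unital linear functionals on
$\bC\langle X_1,\ldots,X_k\rangle$ by the formula
\begin{equation}\label{e:def}
R_{\mu\boxright\nu}=
R_\mu\bigl(z_1(1+M_\nu),\ldots,z_k(1+M_\nu)\bigr)\,(1+M_\nu)^{-1},
\end{equation}
where $R$ stands for the $R$-transform and $M$ for the moment series.

Let $\dc\subseteq\dalg$ consist of the distributions of selfadjoint
$k$-tuples in $C^*$-probability spaces. The main result of \cite{N09}
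(Theorem 1.4 and its corollary) is an operator model which proves that
\begin{equation}\label{e:nica}
\mu,\nu\in\dc\quad\Longrightarrow\quad\mu\boxright\nu\in\dc .
\end{equation}
Nica also showed that $\mu\boxright\nu$ is $\boxplus$-infinitely
divisible if $\mu$ is so, or if $\mu$ is a $\boxplus$-summand of $\nu$;
for the first case see also Anshelevich \cite{A10}. The implication
(\ref{e:nica}) was later carried to the operator-valued framework by Liu
\cite{Liu18}, and included in a general theory of convolutions by Jekel
and Liu \cite{JL20}. Subordination for operator-valued convolution
powers is studied by Charlesworth and Jekel \cite{CJ25}.

In this paper we strengthen the conclusion of (\ref{e:nica}) in an
optimal way, and we find exactly how far its hypothesis on $\mu$ can be
relaxed. The powers $\sigma^{\boxplus p}$ of a distribution
$\sigma\in\dc$ stay in $\dc$ for $p\geq1$. How far one can go below
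$p=1$ measures how much positivity $\sigma$ has to spare, and being able
to use all $p>0$ is infinite divisibility. For $\sigma=\mu\boxright\nu$
this is controlled by the following two conditions. We write
$X_v=X_{i_1}\cdots X_{i_n}$ for a word $v=i_1\cdots i_n$.

\begin{definition}\label{d:main}
Let $\Sigma\in M_k(\bC)$ be positive semidefinite.

$1^o$ We write $\mu\preceq\Sigma$ if $\mu$ is the distribution of
selfadjoint elements $A_1,\ldots,A_k$ of a $C^*$-probability space such
that $[A_iA_j]_{i,j}\leq[\Sigma_{ij}1]_{i,j}$.

$2^o$ For $\nu\in\dalg$ define linear maps $T_1,\ldots,T_k$ on
polynomials by
\[
T_iX_v=\sum_{v=aib}\nu(X_b)\,X_a .
\]
That is, $T_i=(\mathrm{id}\otimes\nu)\partial_i$, where $\partial_i$ is
the free difference quotient. We write $\nu\succeq\Sigma$ if $\nu\in\dc$
and every polynomial $f$ satisfies
\[
\sum_{i,j}\Sigma_{ij}\,\nu\bigl((T_if)^*\,T_jf\bigr)
\leq\nu(f^*f)-|\nu(f)|^2 .
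\]
\end{definition}

\begin{remark}\label{r:examples}
$1^o$ The distribution of any selfadjoint tuple $A_1,\ldots,A_k$
satisfies $\mu\preceq\|\sum_iA_i^2\|\,I$, and every $\nu\in\dc$
satisfies $\nu\succeq0$.

$2^o$ Let $\gamma_\Sigma$ be the semicircular distribution with
$R$-transform $\sum_{i,j}\Sigma_{ij}z_iz_j$. Then
$\gamma_\Sigma\boxplus\nu'\succeq\Sigma$ for every $\nu'\in\dc$; see
Corollary \ref{c:semi}.

$3^o$ For $k=1$ the resolvent $(z-X_1)^{-1}$ is an eigenvector of $T_1$,
with eigenvalue $G_\nu(z)$. So $\nu\succeq tI$ can be viewed as a
multi-variable form of the bound $|G_\nu|\leq t^{-1/2}$.
\end{remark}

The main theorem uses the function
\[
s(t)=\left\{\begin{array}{ll}
0, & 0\leq t\leq4,\\
t-2\sqrt t, & 4\leq t\leq3+2\sqrt2,\\
1, & t\geq3+2\sqrt2,
\end{array}\right.
\]
and the transformations
$\bB_s(\sigma)=(\sigma^{\boxplus(1+s)})^{\uplus1/(1+s)}$ of Belinschi
and Nica \cite{BN09}. As $s$ goes from $0$ to $1$, the sets $\bB_s(\dc)$
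decrease from $\dc$ to the set of its infinitely divisible elements.

\begin{theorem}\label{t:main}
Let $t\geq0$.

$1^o$ Suppose that $\mu\preceq\Sigma$ and $\nu\succeq t\Sigma$. Then
$\mu\boxright\nu\in\bB_{s(t)}(\dc)$, and
\[
(\mu\boxright\nu)^{\boxplus p}\in\dc,\quad\forall\,p\geq1-s(t).
\]
In particular, $\mu\boxright\nu$ is $\boxplus$-infinitely divisible if
$t\geq3+2\sqrt2$.

$2^o$ Suppose that $k\geq3$ and $0<p<1-s(t)$. Then there exist $\Sigma$,
$\mu\preceq\Sigma$ and $\nu\succeq t\Sigma$ such that
$(\mu\boxright\nu)^{\boxplus p}\notin\dc$.
\end{theorem}

\begin{remark}
$1^o$ By Remark \ref{r:examples}.1 the theorem applies to every pair in
$\dc$, and the case $t=0$, $p=1$ is (\ref{e:nica}). The proof uses
neither (\ref{e:nica}) nor a free product construction.

$2^o$ The closest earlier result of this kind that we know is in one
variable. Arizmendi and Hasebe (\cite{AH16}, Section 6) proved that
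subordination by a Cauchy distribution of large scale makes a measure of
finite variance infinitely divisible.
\end{remark}

Since a well spread $\nu$ creates positivity, one may ask how much of it
$\mu$ has to supply. The answer is that only its covariance must be
positive. Write $\kappa_v(\mu)$ for the coefficient of $z_v$ in $R_\mu$,
and consider the $k\times k$ matrices
\[
\Gamma(\mu)=[\kappa_{ij}(\mu)]_{i,j},\qquad
\Gamma_v(\mu)=[\kappa_{ivj}(\mu)]_{i,j}.
\]
Let $\dherm$ be the set of $\mu\in\dalg$ which are Hermitian
($\mu(f^*)=\overline{\mu(f)}$ for all $f$) and exponentially bounded
($|\mu(X_v)|\leq C^{|v|}$ for some $C$ and all $v$).

\begin{theorem}\label{t:left}
For $\mu\in\dalg$ the following are equivalent.

(a) There exists $\nu\in\dc$ such that $\mu\boxright\nu\in\dc$.

(b) There exists $t>0$ such that, for every $\nu\succeq tI$, the
distribution $\mu\boxright\nu$ is in $\dc$ and is $\boxplus$-infinitely
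divisible.

(c) One has $\mu\in\dherm$, $\Gamma(\mu)\geq0$, and
$\ker\Gamma(\mu)\subseteq\ker\Gamma_v(\mu)$ for all words $v$.
\end{theorem}

The estimate behind this theorem gives a test for positivity that is
read directly from the free cumulants.

\begin{theorem}\label{t:test}
Let $\lambda\in\dherm$ and $t>0$ be such that
\[
\Gamma(\lambda)\geq\Bigl(t+\sum_{v\neq\emptyset}
(|v|+1)\,t^{-|v|/2}\,\|\Gamma_v(\lambda)\|\Bigr)I .
\]
Then $\lambda\in\dc$ and $\lambda\succeq tI$.
\end{theorem}

\begin{corollary}\label{c:cramer}
$1^o$ If $\mu\in\dherm$ and $\Gamma(\mu)$ is positive definite, then
$\mu^{\boxplus p}\in\dc$ for all large $p$.

$2^o$ For every $\mu\in\dc$ and all large $p$ there exists $\mu'\in\dc$
such that $\mu\boxplus\mu'=\gamma_{pI}$.
\end{corollary}

For $k=1$, the fact that small analytic perturbations of $R_{\gamma_I}$
remain $R$-transforms of measures is due to Bercovici and Voiculescu
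\cite{BV95}. They obtained it together with superconvergence in the free
central limit theorem. Here is a multi-variable counterpart of the
latter phenomenon.

\begin{theorem}\label{t:factor}
Let $\mu\in\dc$ be tracial, with $\Gamma(\mu)$ invertible. For all large
$p$, the $C^*$-algebra and the von Neumann algebra generated in the GNS
representation of $\mu^{\boxplus p}$ are isomorphic to those of a free
family of $k$ semicircular elements. In particular the von Neumann
algebra is $L({\mathbb F}_k)$.
\end{theorem}

No regularity is required of $\mu$, nor the existence of matrix
approximations. The last step of the proof is the free transport theorem
of Guionnet and Shlyakhtenko \cite{GS14}; our part is to show that its
hypotheses hold.

\begin{remark}
{\em (Sources of the methods.)}
Testing positivity on nilpotent matrices is a device from
non-commutative function theory; see e.g. \cite{PV13}. The matrix $\Xi$
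of Lemma \ref{l:key} is the generating function of the free Appell
polynomials \cite{A04}. For $p=1$, the system (\ref{e:system}) is a
difference-quotient form of the fixed point equations of Belinschi and
Bercovici \cite{BB07}. Conjugate variables and their higher-order
versions are due to Voiculescu \cite{V98}. The expansion (\ref{e:stein})
is used to bound free Fisher information by cumulants in Jekel's paper
\cite{J26}, which credits it to a 2026 preprint of OpenAI.
\end{remark}

\begin{remark}
{\em (Organization of the paper.)}
Section 2 fixes notations. Section 3 gives necessary and sufficient
conditions, in terms of positive maps on matrices, for $\mu\boxright\nu$
to be positive or infinitely divisible. Theorem \ref{t:main} is proved
in Section 4. Theorems \ref{t:left}, \ref{t:test} and Corollary
\ref{c:cramer} are proved in Section 5, and Theorem \ref{t:factor} in
Section 6.
\end{remark}

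\heading{Background and notations}

\begin{center}{\bf 2A. Words and distributions}\end{center}

\begin{notation}
Words are taken over the alphabet $\{1,\ldots,k\}$. The length of $v$ is
$|v|$ and its reversal is $\bar v$. For a $k$-tuple $w$ in a unital
algebra we put $w_{i_1\cdots i_n}=w_{i_1}\cdots w_{i_n}$ and
$w_\emptyset=1$, and $w_v^*$ means $(w_v)^*$. Distributions and the maps
$T_i$ act entrywise on matrices of polynomials. The distributions
$\mu\boxplus\nu$ and $\mu^{\boxplus p}$, for any real $p$, are those
with $R$-transforms $R_\mu+R_\nu$ and $pR_\mu$. For the basic facts on
free cumulants we refer to \cite{NS06}.
\end{notation}

\begin{remark}\label{r:gns}
By the moment-cumulant formula and its M\"obius inverse, $\mu\in\dherm$
if and only if $\kappa_{\bar v}(\mu)=\overline{\kappa_v(\mu)}$ and
$|\kappa_v(\mu)|\leq C^{|v|}$ for some $C$ and all $v$. So $\dherm$ is
closed under $\boxplus$ and under real powers.

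The set $\dc$ consists of those $\mu\in\dherm$ with $\mu(f^*f)\geq0$ for
all $f$. Indeed, for such a $\mu$ the sequence $\mu(f^*X_i^nf)$ is
positive definite and is $O(C^n)$, with $C$ independent of $f$. It is
thus the moment sequence of a measure on $[-C,C]$, so the $X_i$ are
bounded in the GNS representation.
\end{remark}

\begin{center}{\bf 2B. Algebraic properties of $\boxright$}\end{center}

\begin{remark}\label{r:alg}
$1^o$ Lemma 3.2 of \cite{N09} states that, for a word $v$ of length
$n\geq1$,
\begin{equation}\label{e:gaps}
\kappa_v(\mu\boxright\nu)=
\sum_{\{1,n\}\subseteq S\subseteq\{1,\ldots,n\}}
\kappa_{v|S}(\mu)\prod_{G}\nu(X_{v|G}),
\end{equation}
where $G$ runs over the gaps between consecutive elements of $S$. From
Remark 1.2 and Proposition 1.10 of \cite{N09} we take the following
identities, which hold in $\dalg$ for $p,s\geq0$:
\begin{equation}\label{e:alg}
(\mu\boxright\nu)^{\boxplus p}=\mu^{\boxplus p}\boxright\nu,\qquad
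\bB_s(\mu\boxright\nu)=\mu\boxright(\mu^{\boxplus s}\boxplus\nu).
\end{equation}
By the same remark, the free cumulants of $\nu\boxright\nu$ are the
Boolean cumulants of $\nu$.

$2^o$ Sorting non-crossing partitions by the block of the first point,
or of the last point, gives
\[
M_\nu=R_\nu\bigl(z(1+M_\nu)\bigr)=R_\nu\bigl((1+M_\nu)z\bigr).
\]
Formal substitutions tangent to the identity are invertible. Hence
$z\mapsto(1+M_\nu)z$ and $z\mapsto(1+R_\nu)^{-1}z$ are inverse to each
other, and so are their right-handed versions.

$3^o$ Define $\widetilde\nu$ by $1+M_{\widetilde\nu}=(1+R_\nu)^{-1}$.
Inverting the substitution in (\ref{e:def}) yields
\begin{equation}\label{e:inverse}
\mu=(\mu\boxright\nu)\boxright\widetilde\nu .
\end{equation}
If $\nu\in\dherm$ then $\widetilde\nu\in\dherm$. In that case
(\ref{e:gaps}) and (\ref{e:inverse}) show that $\mu\in\dherm$ if and
only if $\mu\boxright\nu\in\dherm$.
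\end{remark}

\heading{The approach to $\boxright$ via positive maps}

\begin{notation}
A {\em test tuple} is a $k$-tuple $w$ of strictly upper triangular
matrices in $M_N(\bC)$, for some $N$. For $\mu\in\dherm$ we define
linear maps on $M_N(\bC)$ by
\[
K_\mu^w(Q)=\sum_{a,b\neq\emptyset}\kappa_{\bar ab}(\mu)\,w_a^*Qw_b,
\qquad\Psi_\mu^w=(1-K_\mu^w)^{-1},\qquad J_\mu^w=\Psi_\mu^w-1 .
\]
The sum is finite and $K_\mu^w$ is nilpotent. We also put
$\Theta_\Sigma^w(Q)=\sum_{i,j}\Sigma_{ij}w_i^*Qw_j$. The superscript $w$
is usually omitted. Note that
\[
K_{\mu\boxplus\nu}=K_\mu+K_\nu,\qquad
K_{\gamma_\Sigma}=\Theta_\Sigma,\qquad
J_\mu=K_\mu\Psi_\mu=\Psi_\mu K_\mu .
\]
A map is {\em positive} if it preserves positive semidefiniteness. It is
enough to check this on positive definite matrices, written $H>0$.
\end{notation}

\begin{lemma}\label{l:key}
Let $\mu,\nu\in\dherm$. For a test tuple $w$ put
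\[
g=1+R_\nu(w),\qquad u_i=g^{-1}w_i,\qquad
\Xi=\Bigl(g-\sum_iw_iX_i\Bigr)^{-1},
\]
so that $\Xi$ is a matrix of polynomials.

$1^o$ The map $w\mapsto u$ is a bijection of the set of test tuples. One
has $\nu(\Xi)=1$ and $T_i\Xi=\Xi w_i$.

$2^o$ Every polynomial has the form $y^*\Xi x$, for some test tuple $w$
and some vectors $x,y$.

$3^o$ One has $\Psi_\nu^w(H)=\nu(\Xi^*H\Xi)$ and
$K_{\mu\boxright\nu}^u=K_\mu^w\Psi_\nu^w$.
\end{lemma}

\begin{proof}
$1^o$ Remark \ref{r:alg}.2 gives the bijectivity, and shows that
$g=1+M_\nu(u)$. Let
\[
\Lambda=\Bigl(1-\sum_iu_iX_i\Bigr)^{-1}=\sum_vu_vX_v .
\]
Then $\Xi=\Lambda g^{-1}$ and $\nu(\Lambda)=g$, so $\nu(\Xi)=1$. By the
definition of $T_i$ we have $T_i\Lambda=\Lambda u_ig$, hence
$T_i\Xi=\Lambda u_i=\Xi w_i$.

$2^o$ Let $f=\sum_{|v|\leq d}f_vX_v$. Take a space with orthonormal
basis $(e_v)_{|v|\leq d}$, ordered by length. Let $u_i$ send $e_{vi}$ to
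$e_v$ and annihilate the other basis vectors. Then
$e_\emptyset^*\Lambda e_v=X_v$. Use the tuple $w$ which corresponds to
$u$, with $y=e_\emptyset$ and $x=g\sum_vf_ve_v$.

$3^o$ Put $\Psi'(H)=\nu(\Xi^*H\Xi)$. We insert (\ref{e:gaps}) in the sum
defining $K^u_{\mu\boxright\nu}(H)$. For the word $\bar ab$, the set $S$
contains the last letter of $a$ and the last letter of $b$. Choosing $S$
therefore amounts to writing
\[
a=a_0\,i_1\,a_1\cdots a_{l-1}\,i_l,\qquad
b=b_0\,j_1\,b_1\cdots b_{m-1}\,j_m\qquad(l,m\geq1),
\]
where the $i$'s and $j$'s are the letters in $S$, and the words
$a_r,b_r$ may be empty. The gaps are the words $\bar a_r$ and $b_r$ with
$r\geq1$, together with the central gap $\bar a_0b_0$.

For $r\geq1$, summation over $b_r$ produces a factor $g$, and summation
over $a_r$ produces a factor $g^*$. Summation over $a_0,b_0$ produces
$\nu(\Lambda^*H\Lambda)=g^*\Psi'(H)g$. Since $gu_j=w_j$, we obtain
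\begin{equation}\label{e:chain}
K^u_{\mu\boxright\nu}=K^w_\mu\Psi' .
\end{equation}

It remains to identify $\Psi'$. Expand $\nu(X_{\bar a}X_b)$ in Boolean
cumulants. An interval partition has at most one block which meets both
$\bar a$ and $b$, and that block contributes a free cumulant of
$\nu\boxright\nu$. The blocks on its two sides sum to moments of $\nu$.
Hence
\[
\nu(\Lambda^*H\Lambda)=g^*\bigl(H+K^u_{\nu\boxright\nu}(H)\bigr)g .
\]
By (\ref{e:chain}) with $\mu=\nu$, this says that
$\Psi'=1+K_\nu^w\Psi'$. So $\Psi'=\Psi_\nu^w$.
\end{proof}

\begin{corollary}\label{c:pos}
For $\nu\in\dherm$ the following are equivalent: $\nu\in\dc$; the map
$\Psi_\nu$ is positive for all test tuples; the map $J_\nu$ is positive
for all test tuples. If they hold, then $\nu\succeq\Sigma$ if and only
if $J_\nu-\Theta_\Sigma\Psi_\nu$ is positive for all test tuples.
\end{corollary}

\begin{proof}
For $f=y^*\Xi x$ and $H=yy^*$, Lemma \ref{l:key} gives
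\[
x^*\Psi_\nu(H)x=\nu(f^*f),\qquad x^*J_\nu(H)x=\nu(f^*f)-|\nu(f)|^2,
\]
\[
x^*\,\Theta_\Sigma\Psi_\nu(H)\,x
=\sum_{i,j}\Sigma_{ij}\,\nu\bigl((T_if)^*T_jf\bigr).
\]
All polynomials $f$ occur, and every positive matrix is a sum of
matrices $yy^*$. Now use Remark \ref{r:gns}.
\end{proof}

\begin{proposition}\label{p:crit}
Let $\mu,\nu\in\dherm$.

$1^o$ $\mu\boxright\nu\in\dc$ if and only if
$K_\mu\Psi_{\mu\boxplus\nu}$ is positive for all test tuples.

$2^o$ $\mu\boxright\nu$ is an infinitely divisible element of $\dc$ if
and only if $K_\mu\Psi_\nu$ is positive for all test tuples.
\end{proposition}

\begin{proof}
From $1-K_\mu-K_\nu=(1-K_\mu\Psi_\nu)(1-K_\nu)$ we get
\begin{equation}\label{e:res}
\Psi_{\mu\boxplus\nu}=\Psi_\nu\sum_{n\geq0}(K_\mu\Psi_\nu)^n,
\end{equation}
a finite sum. Put $\sigma=\mu\boxright\nu$. By Lemma \ref{l:key}.3,
\[
J^u_{\sigma^{\boxplus p}}=\sum_{n\geq1}p^n(K_\mu^w\Psi_\nu^w)^n .
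\]
For $p=1$ this equals $K_\mu^w\Psi^w_{\mu\boxplus\nu}$. It is positive
for all $p>0$ exactly when $K_\mu^w\Psi_\nu^w$ is positive (for
necessity, divide by $p$ and let $p\to0$). Since $w\mapsto u$ is
bijective, both statements follow from Corollary \ref{c:pos}.
\end{proof}

\begin{remark}\label{r:sim}
Any $Q>0$ can be written as $C^*C$ with $C$ upper triangular and
invertible. Then $\widetilde w=CwC^{-1}$ is a test tuple, and
\[
K_\mu^w(C^*HC)=C^*K_\mu^{\widetilde w}(H)\,C,\quad\forall\,H.
\]
The same relation holds for $J_\mu$ and $\Theta_\Sigma$. So in proving
inequalities between $Q$ and its images under these maps, we may assume
that $Q=1$.
\end{remark}

\heading{The optimal range of convolution powers}

\noindent
In this section we write $\Theta$ for $\Theta_\Sigma$. The function
$s(t)$ comes from the following estimate.

\begin{lemma}\label{l:est}
Let $\mu\preceq\Sigma$ and $t>4$. If $Q>0$ and $t\,\Theta(Q)\leq Q$,
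then
\[
(t-2\sqrt t\,)\,J_\mu(Q)\leq t\,\Theta(Q).
\]
\end{lemma}

\begin{proof}
By Remark \ref{r:sim} we take $Q=1$. Thus $\Theta(1)\leq\eps^2$, where
$\eps=t^{-1/2}<1/2$. Represent the $A_i$ of Definition \ref{d:main} on a
Hilbert space $\cH$, with the state given by a unit vector $\Omega$.
Matrices act on the first factor of $\bC^N\otimes\cH$. The operator
$Z=\sum_iw_i\otimes A_i$ satisfies
\[
Z^*Z=\sum_{i,j}w_i^*w_j\otimes A_iA_j\leq\Theta(1).
\]

Let $E:\bC^N\to\bC^N\otimes\cH$ be the isometry
$x\mapsto x\otimes\Omega$, and put
\[
r=R_\mu(w),\qquad g=1+r,\qquad V=(g-Z)^{-1}E .
\]
Lemma \ref{l:key}, with $\mu$ in the role of $\nu$, says that $E^*V=1$
and $\Psi_\mu(H)=V^*HV$. Hence $V=E+Y$, where the range of $Y$ is in
$\bC^N\otimes\Omega^\perp$, and
\begin{equation}\label{e:Y}
J_\mu(H)=Y^*HY .
\end{equation}
Now $ZV=gV-E=Er+gY$, and the last two terms have orthogonal ranges. So
\[
r^*r+Y^*g^*gY=V^*Z^*ZV\leq\Theta(1)+Y^*\Theta(1)Y,
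\]
which implies
\begin{equation}\label{e:energy}
r^*r+Y^*(g^*g-\eps^2)Y\leq\Theta(1)\leq\eps^2 .
\end{equation}

If $\|r\|\leq1/2$, then $g^*g\geq1/4>\eps^2$, and (\ref{e:energy})
forces $\|r\|\leq\eps$. The same reasoning applies to $\theta w$ for
$0\leq\theta\leq1$. The continuous function
$\theta\mapsto\|R_\mu(\theta w)\|$ thus starts at $0$ and avoids the
interval $(\eps,1/2]$. We conclude that $\|r\|\leq\eps$. Therefore
$g^*g-\eps^2\geq(1-\eps)^2-\eps^2=1-2\eps$, and (\ref{e:energy}) gives
$(1-2\eps)J_\mu(1)\leq\Theta(1)$. Multiply by $t$.
\end{proof}

\begin{proposition}\label{p:main}
Let $\mu\in\dc$ and $\nu\succeq t\Sigma$. Suppose either that $p\geq1$,
or that $\mu\preceq\Sigma$ and $p\geq1-s(t)$. Put
$\lambda=\mu^{\boxplus p}\boxplus\nu$. Then $K_\mu\Psi_\lambda$ is
positive for all test tuples, and $\lambda\succeq t\Sigma$.
\end{proposition}

\begin{proof}
Given a test tuple $w$ of size $N$ and a matrix $H>0$, define
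\begin{equation}\label{e:QH}
Q=\Psi_\lambda(H),\qquad H_1=Q-K_\mu(Q),\qquad H_2=Q-K_\nu(Q).
\end{equation}
Then $Q=\Psi_\mu(H_1)=\Psi_\nu(H_2)$, so $K_\mu(Q)=J_\mu(H_1)$ and
$K_\nu(Q)=J_\nu(H_2)$. The equation $Q=H+pK_\mu(Q)+K_\nu(Q)$ gives
\begin{equation}\label{e:system}
H_2=H+pJ_\mu(H_1),\qquad H_1=H+J_\nu(H_2)-(1-p)J_\mu(H_1).
\end{equation}

We prove that $H_1\geq0$, by induction on $N$. If $N=1$ then $w=0$ and
$H_1=H$. For $N>1$ let a prime denote the upper left corner of size
$N-1$. The $w_i$ leave $\bC^{N-1}$ invariant, so $H_1'$ is the matrix
which (\ref{e:QH}) associates to $w'$ and $H'$. By induction
$H_1'\geq0$. Moreover the ranges of the $w_i$ lie in $\bC^{N-1}$, so
\[
J_\mu(H_1)=J_\mu(H_1'\oplus0)\geq0,
\]
by Corollary \ref{c:pos}. As $p\geq0$, it follows that $H_2\geq H$, and
then that $Q=H_2+J_\nu(H_2)>0$. The hypothesis on $\nu$ gives
\begin{equation}\label{e:exc}
Q\geq J_\nu(H_2)\geq t\,\Theta\Psi_\nu(H_2)=t\,\Theta(Q)\geq0 .
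\end{equation}

If $p\geq1$, then (\ref{e:system}) already shows that $H_1\geq0$. If
$p<1$, then $t>4$ and $1-p\leq t-2\sqrt t$. Since
$Q-H_1=J_\mu(H_1)\geq0$, we have $J_\mu(H_1)\leq J_\mu(Q)$. Lemma
\ref{l:est} applies by (\ref{e:exc}), and yields
\[
(1-p)J_\mu(H_1)\leq(t-2\sqrt t\,)J_\mu(Q)
\leq t\,\Theta(Q)\leq J_\nu(H_2).
\]
So $H_1\geq H$ by (\ref{e:system}), and the induction is complete.

We have obtained $K_\mu\Psi_\lambda(H)=J_\mu(H_1)\geq0$,
$\Psi_\lambda(H)=Q\geq0$, and
\[
J_\lambda(H)=pJ_\mu(H_1)+J_\nu(H_2)\geq t\,\Theta\Psi_\lambda(H).
\]
By Corollary \ref{c:pos}, the last two facts mean that
$\lambda\succeq t\Sigma$.
\end{proof}

\begin{corollary}\label{c:semi}
One has $\gamma_\Sigma\boxplus\nu'\succeq\Sigma$ for every $\nu'\in\dc$.
\end{corollary}

\begin{proof}
The map $\Psi_{\gamma_\Sigma}=\sum_{n\geq0}\Theta^n$ is positive, and
$J_{\gamma_\Sigma}=\Theta\Psi_{\gamma_\Sigma}$. So
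$\gamma_\Sigma\succeq\Sigma$, and Proposition \ref{p:main} applies with
$p=t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.1]
With $\lambda$ as in Proposition \ref{p:main}, the map
$pK_\mu\Psi_\lambda$ is positive. By Proposition \ref{p:crit}.1 and
(\ref{e:alg}), this says that $(\mu\boxright\nu)^{\boxplus p}\in\dc$.

Now let $s=s(t)$ and $p=1-s$. By Proposition \ref{p:crit}.1 again, the
positivity of $K_\mu\Psi_\lambda$ says that
$\mu\boxright(\mu^{\boxplus(-s)}\boxplus\nu)\in\dc$. By (\ref{e:alg}),
$\bB_s$ maps this distribution to $\mu\boxright\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.2]
We take $k=3$; for larger $k$ one adds variables equal to zero. Put
$s=1-p$. The assumption on $p$ gives $0<s<1$ and
$\sqrt t<1+\sqrt{1+s}$. An example for a given $t$ serves for all
smaller values as well, so we may assume that $t>4$. Put
\[
\eps=t^{-1/2},\qquad\beta=\sqrt{s/(1+s)},\qquad\delta=1/\sqrt{1+s}.
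\]
Then $\beta^2+\delta^2=1$ and $\delta+\beta\sqrt s=\sqrt{1+s}$, so we
can choose $\alpha\in(0,1)$ with
\begin{equation}\label{e:choice}
0<\sqrt t-\alpha-\delta<\beta\sqrt s .
\end{equation}

{\em The distributions.} On $\bC^2$, with $\Omega$ the first basis
vector, let $\mu$ be the distribution of the selfadjoint matrices
$A_1,A_2,A_3$ determined by
\[
A_1=\begin{pmatrix}\alpha&0\\0&-\delta\end{pmatrix},\qquad
A_2+iA_3=B=\begin{pmatrix}0&0\\\beta&0\end{pmatrix}.
\]
For $c=\beta^2/(1-\alpha^2)$ we have $A_1^2+BB^*+c^{-1}B^*B=1$, so the
row $(A_1,B,c^{-1/2}B^*)$ is a contraction. Also
\[
(A_1,A_2,A_3)=(A_1,B,c^{-1/2}B^*)\,L,\qquad
L=\begin{pmatrix}1&0&0\\0&1/2&-i/2\\
0&\sqrt c/2&i\sqrt c/2\end{pmatrix}.
\]
Hence $\mu\preceq\Sigma$ for $\Sigma=L^*L$. We take
$\nu=\gamma_{t\Sigma}$, which satisfies $\nu\succeq t\Sigma$.

{\em The test tuple.} Let $U$ be the upper triangular nilpotent shift on
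$\bC^m$, and let $\zeta=m^{-1/2}(1,\ldots,1)\in\bC^m$. Adjoin two more
orthonormal vectors $e',e''$. On $\bC^m\oplus\bC e'\oplus\bC e''$ put
\[
w_1=-\eps U\oplus0\oplus0,\qquad
w_2=\eps\bigl(\zeta(e')^*+e'(e'')^*\bigr),\qquad w_3=iw_2 .
\]
Then $\Theta(Q)=w_1^*Qw_1+w_2^*Qw_2$. In the notations from the proof of
Lemma \ref{l:est} we have $Z=w_1\otimes A_1+w_2\otimes B$, so
\[
g-Z=\begin{pmatrix}g-\alpha w_1&0\\
-\beta w_2&g+\delta w_1\end{pmatrix}.
\]
The relation $E^*V=1$ forces $g=1+\alpha w_1$. Then (\ref{e:Y}) becomes
\[
J_\mu(Q)=\beta^2\,w_2^*F^*QFw_2,\qquad
F=\bigl(1+(\alpha+\delta)w_1\bigr)^{-1}.
\]

{\em Failure of positivity.} Let $H=(1-U^*U)\oplus0\oplus0\geq0$, and
define $Q,H_1$ by (\ref{e:QH}), with
$\lambda=\mu^{\boxplus p}\boxplus\nu$. Since $K_\nu=t\Theta$,
\[
Q=H+t\,\Theta(Q)+pJ_\mu(H_1),\qquad H_1=H+t\,\Theta(Q)-sJ_\mu(H_1).
\]
As $w_2$ vanishes on $\bC^m$, the compression $Q_0$ of $Q$ to $\bC^m$
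satisfies $Q_0-1=U^*(Q_0-1)U$. Thus $Q_0=1$, and the compression of
$H_1$ is $1$ as well. Evaluating at $e'$ and then at $e''$, we find
\[
\langle H_1e',e'\rangle=1-s\beta^2\eps^2\|F\zeta\|^2,\qquad
\langle J_\mu(H_1)e'',e''\rangle=\beta^2\eps^2\langle H_1e',e'\rangle .
\]
When $m\to\infty$ we have $\|U\zeta-\zeta\|\to0$, and $\|F\|$ stays
bounded because $(\alpha+\delta)\eps<1$. Hence
$\eps\|F\zeta\|\to(\sqrt t-\alpha-\delta)^{-1}$. By (\ref{e:choice}),
both inner products are negative for large $m$. So
$K_\mu\Psi_\lambda(H)=J_\mu(H_1)$ is not positive, and Proposition
\ref{p:crit}.1 shows that $\mu^{\boxplus p}\boxright\nu\notin\dc$.
\end{proof}

\begin{remark}
The matrix $\Sigma$ in this example is in general not real. If
$4<t<4+s$, one can use instead $\alpha=\delta=2/\sqrt{4+s}$ and
$\beta=\sqrt{s/(4+s)}$. Then (\ref{e:choice}) still holds, $c=1$, and
$\Sigma$ is diagonal. So the threshold $t=4$, where the gain over
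(\ref{e:nica}) begins, is exact even for diagonal $\Sigma$. We make no
claim of optimality for $k\leq2$, or within the class of tracial
distributions.
\end{remark}

\heading{Left arguments which are not positive}

\begin{lemma}\label{l:pert}
Let $\mu\in\dherm$ have $\Gamma=\Gamma(\mu)\geq0$, and let $t>0$.
Suppose that $\Gamma_v(\mu)=\Gamma^{1/2}D_v\Gamma^{1/2}$ for all
$v\neq\emptyset$, where
\begin{equation}\label{e:small}
\sum_{v\neq\emptyset}(|v|+1)\,t^{-|v|/2}\,\|D_v\|\leq1 .
\end{equation}
If $\nu\succeq tI$, then $K_\mu\Psi_\nu$ is positive for all test
tuples.
\end{lemma}

\begin{proof}
Let $H>0$ and $Q=\Psi_\nu(H)$. By Corollary \ref{c:pos} we have $Q>0$
and $Q\geq J_\nu(H)\geq t\sum_iw_i^*Qw_i$. We must show that
$K_\mu(Q)\geq0$. By Remark \ref{r:sim} we may take $Q=1$, and then
$\|w_i\|\leq t^{-1/2}$.

Let $W$ be the column with entries $\sum_j(\Gamma^{1/2})_{ij}w_j$,
$1\leq i\leq k$. Splitting off the last letters of the two words in the
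definition of $K_\mu$ gives
\[
K_\mu(1)=\sum_{i,j}\sum_{a,b}\kappa_{i\bar abj}(\mu)\,w_i^*w_a^*w_bw_j
=W^*\Bigl(1+\sum_{|a|+|b|\geq1}D_{\bar ab}\otimes w_a^*w_b\Bigr)W .
\]
A word $v$ can be written as $\bar ab$ in $|v|+1$ ways. So the last sum
has norm at most $1$, by (\ref{e:small}). Since $K_\mu(1)$ is
selfadjoint, it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:left}]
(c) $\Rightarrow$ (b). Both $\Gamma_v(\mu)$ and its adjoint
$\Gamma_{\bar v}(\mu)$ vanish on $\ker\Gamma$. So in Lemma \ref{l:pert}
we can use $D_v=\Gamma^{-1/2}\Gamma_v(\mu)\Gamma^{-1/2}$, with the
inverse taken on the range of $\Gamma$. The norms $\|D_v\|$ grow at most
exponentially, hence (\ref{e:small}) holds for large $t$. Now apply
Proposition \ref{p:crit}.2.

(b) $\Rightarrow$ (a). Take $\nu=\gamma_{tI}$.

(a) $\Rightarrow$ (c). Put $\sigma=\mu\boxright\nu$. Remark
\ref{r:alg}.3 gives $\mu\in\dherm$, and (\ref{e:gaps}) gives
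$\Gamma(\mu)=\Gamma(\sigma)\geq0$. Let $x\in\ker\Gamma(\mu)$ and put
$h=\sum_jx_j(X_j-\sigma(X_j))$. Then $\sigma(h^*h)=0$, so $\sigma(fh)=0$
for all $f$ by Cauchy--Schwarz. By M\"obius inversion, every free
cumulant of $\sigma$ with last argument $h$ vanishes. That is,
\[
\sum_j\kappa_{vj}(\sigma)\,x_j=0,\quad\forall\,v\neq\emptyset .
\]
Apply (\ref{e:gaps}) to $\mu=\sigma\boxright\widetilde\nu$. Each set $S$
contains the first and the last position, so the same relations hold for
$\mu$. They say that $\Gamma_v(\mu)x=0$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:test}]
Write $\lambda=\mu\boxplus\nu$ with $\nu=\gamma_{tI}$, and let $c$ be
the sum over $v$ in the hypothesis. Then $\Gamma(\mu)\geq cI$, and
$\Gamma_v(\mu)=\Gamma_v(\lambda)$ for $v\neq\emptyset$. So Lemma
\ref{l:pert} applies, with $\|D_v\|\leq\|\Gamma_v(\lambda)\|/c$ (or with
$D_v=0$, if $c=0$), and $K_\mu\Psi_\nu$ is positive. By (\ref{e:res}),
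both $\Psi_\lambda$ and
\[
J_\lambda-t\,\Theta_I\Psi_\lambda=K_\mu\Psi_\lambda
=\sum_{n\geq1}(K_\mu\Psi_\nu)^n
\]
are positive. Corollary \ref{c:pos} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cramer}]
For $\mu\in\dherm$, the sum
$\sum_{v\neq\emptyset}(|v|+1)t^{-|v|/2}\|\Gamma_v(\mu)\|$ tends to $0$
as $t\to\infty$. For $1^o$, choose $c>0$ with $\Gamma(\mu)\geq cI$, and
apply Theorem \ref{t:test} to $\mu^{\boxplus p}$ with $t=pc/2$. For
$2^o$, apply it to $\mu'=\gamma_{pI}\boxplus\mu^{\boxplus(-1)}$ with
$t=p/2$.
\end{proof}

\heading{Large convolution powers of a tracial distribution}

\begin{remark}\label{r:gs}
Let $\cA_\rho$ be the Banach $*$-algebra of series $q=\sum_vq_vX_v$ with
$\|q\|_\rho=\sum_v|q_v|\rho^{|v|}<\infty$. The cyclic derivatives are
given by ${\cal D}_jX_v=\sum_{v=ajb}X_bX_a$. The {\em conjugate
variables} of a tracial $\lambda\in\dc$, when they exist, are the
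selfadjoint vectors $\xi_j\in L^2(\lambda)$ such that
$\lambda(\xi_jf)=(\lambda\otimes\lambda)(\partial_jf)$ for all
polynomials $f$.

We use the main theorem of \cite{GS14} in the following form. {\em There
are $\rho>4$ and $\eps>0$, depending only on $k$, with this property.
Let $\lambda\in\dc$ be tracial, with $\|X_j\|\leq3$ in the GNS
representation. Suppose that its conjugate variables are the values at
$X$ of the series ${\cal D}_jV\in\cA_\rho$, where $V=V^*\in\cA_\rho$ and
\[
\Bigl\|V-\frac12\sum_jX_j^2\Bigr\|_\rho<\eps,\qquad
\max_j\|{\cal D}_jV-X_j\|_\rho<\eps .
\]
Then the $C^*$-algebra and the von Neumann algebra of $\lambda$ are
isomorphic to those of $\gamma_I$.} The statement remains true when
$\rho$ is increased, so we fix such a pair with $\rho\geq3+2k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:factor}]
By traciality $\Gamma(\mu)$ is real. After a real affine change of
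variables we may assume that $\mu$ is centered and $\Gamma(\mu)=I$. Let
$\lambda$ be the dilation of $\mu^{\boxplus p}$ by $p^{-1/2}$. Its
cumulants $\kappa_v=p^{1-|v|/2}\kappa_v(\mu)$ are cyclically invariant,
so $\lambda$ is tracial. The number
\[
\theta=\sum_{|v|\geq3}|v|\,(\rho+2)^{|v|}\,|\kappa_v|
\]
tends to $0$ as $p\to\infty$, and we assume that $\theta\leq1/2$.
Theorem \ref{t:test} then gives $\lambda\succeq\frac14I$. In the Fock
space model for the $R$-transform (\cite{NS06}, Lecture 21), $X_j$ has
the same moments as an operator of norm at most $2+\theta$. So
$\|X_j\|\leq3$ in the GNS representation, where the trace is faithful.

\vspace{6pt}

{\em Step 1: an equation for the conjugate variables.} Since
$\lambda\succeq\frac14I$, the maps $T_j$ associated to $\lambda$ define
operators of norm at most $2$ on $L^2(\lambda)$. We have
$\lambda(T_jf)=(\lambda\otimes\lambda)(\partial_jf)$, and this
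functional is Hermitian. So the vectors $\xi_j=T_j^*1$ are the conjugate
variables. The Leibniz rule gives
\[
\lambda(\xi_jq^*f)=\lambda((T_jq)^*f)+\lambda(q^*T_jf)
\]
for polynomials $q,f$, which means that
\begin{equation}\label{e:adj}
T_j^*q=q\xi_j-T_jq .
\end{equation}
Sorting the moment-cumulant formula by the block of the first point
gives $\lambda(X_if)=\sum_v\kappa_{iv}\lambda(T_vf)$. Hence
\begin{equation}\label{e:stein}
\xi_i=X_i-\sum_{|v|\geq2}\overline{\kappa_{iv}}\;T_v^*1,
\end{equation}
with absolute convergence in $L^2(\lambda)$.

\vspace{6pt}

{\em Step 2: the conjugate variables are power series.} Since
$|\lambda(X_b)|\leq3^{|b|}$, each $T_j$ also acts on $\cA_\rho$, with
norm at most $(\rho-3)^{-1}$. Evaluation in the GNS representation is a
contractive $*$-homomorphism $\pi$ on $\cA_\rho$. By continuity
$\pi T_j=T_j\pi$, and (\ref{e:adj}) extends to $\pi(\cA_\rho)$.

Consider tuples $f\in\cA_\rho^k$ with $\max_j\|f_j-X_j\|_\rho\leq1$. The
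operators $L_j^f:q\mapsto qf_j-T_jq$ on $\cA_\rho$ have norm at most
$\rho+2$, and $\|L_j^f-L_j^{f'}\|\leq\|f_j-f_j'\|_\rho$. Put
\[
F(f)_i=X_i-\sum_{|v|\geq2}\overline{\kappa_{iv}}\;L^f_{\bar v}1 .
\]
Then $\|F(f)_i-X_i\|_\rho\leq\theta$. By telescoping the products, $F$
has Lipschitz constant at most $\theta$. So $F$ has a fixed point $f$,
and $\|f_i-X_i\|_\rho\leq\theta$.

Let $d=\max_j\|\pi(f_j)-\xi_j\|_2$. By (\ref{e:adj}),
\[
\|\pi(L_j^fq)-T_j^*\pi(q)\|_2
=\|\pi(q)(\pi(f_j)-\xi_j)\|_2\leq d\,\|q\|_\rho .
\]
Induction on $|v|$ gives
$\|\pi(L^f_{\bar v}1)-T_v^*1\|_2\leq|v|(\rho+2)^{|v|-1}d$. Comparing
$f=F(f)$ with (\ref{e:stein}), we get $d\leq\theta d$. Hence
$\xi_j=\pi(f_j)$ for all $j$.

\vspace{6pt}

{\em Step 3: $\pi$ is injective.} Fix a word $a=i_1\cdots i_m$. Put
$G=(1+R_\lambda)^{-1}$ and $h=Gz_{i_1}G\cdots z_{i_m}G=\sum_vh_vz_v$. In
Lemma \ref{l:key}, applied to $\lambda$, the coefficient of $X_a$ in
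$\Xi$ is $h(w)$, while $\lambda(T_v\Xi)=w_v$. By part $2^o$ of that
lemma, every polynomial $q$ therefore satisfies
\begin{equation}\label{e:coef}
q_a=\sum_vh_v\,\lambda\bigl(T_v\pi(q)\bigr).
\end{equation}
We have $\sum_v|\kappa_v|(\rho-3)^{-|v|}\leq k(\rho-3)^{-2}+\theta<1$,
hence $\sum_v|h_v|(\rho-3)^{-|v|}<\infty$. So (\ref{e:coef}) extends by
continuity to $q\in\cA_\rho$. It shows that $\pi(q)=0$ implies $q=0$.

\vspace{6pt}

{\em Step 4: the potential.} Here we follow Voiculescu's
characterization of cyclic gradients \cite{V00}. For a word $v$,
traciality gives
\[
\sum_j\lambda\bigl(\xi_j(X_vX_j-X_jX_v)\bigr)
=\sum_{v=ajb}\bigl(\lambda(X_a)\lambda(X_{jb})
-\lambda(X_{aj})\lambda(X_b)\bigr),
\]
where the second sum runs over all positions in $v$ and telescopes to
$0$. Thus $\sum_j(X_j\xi_j-\xi_jX_j)=0$. By Step 3 we have $f_j=f_j^*$
and $\sum_jX_jf_j=\sum_jf_jX_j$ in $\cA_\rho$. The series $\sum_jX_jf_j$
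is therefore selfadjoint, and its coefficients are cyclically invariant.

Divide the part of degree $n$ of this series by $n$, for every $n\geq1$.
The result is a series $V=V^*$ with ${\cal D}_jV=f_j$ and
$\|V-\frac12\sum_jX_j^2\|_\rho\leq k\rho\theta$. For large $p$ we have
$k\rho\theta<\eps$, and Remark \ref{r:gs} applies.
\end{proof}

\end{document}
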